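\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}\newcommand{\pp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\DD}{\mathbb D}\newcommand{\cR}{\mathcal R}
\newcommand{\aD}{\widehat\Delta}\newcommand{\adeg}{\widehat{\deg}\,}
\newcommand{\IC}{\mathcal C^{-1}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\gain}{gain}\DeclareMathOperator{\ins}{ins}\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{corA}{Corollary A}\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}\newtheorem*{corD}{Corollary D}
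\numberwithin{equation}{section}
\title[A sharp Bogomolov--Gieseker inequality]{A sharp Bogomolov--Gieseker inequality\\ on arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(E,h)$ be a generically semistable Hermitian vector bundle of rank $r$ on an arithmetic surface. We strengthen Moriwaki's inequality to
\[
\widehat c_2(E,h)-\frac{r-1}{2r}\widehat c_1(E,h)^2\ \ge\ \sum_{\pp}\sum_{k\ge1}\frac{\delta_{\pp,k}}{p^{2k}}\log N\pp ,
\]
where $\delta_{\pp,k}\ge0$ measures the instability of the $k$-th term of a Higgs--de Rham flow of $E$ modulo $\pp$. At almost every prime the inner series is exactly the amount by which the left side can be lowered using covers and modifications. Equality holds for syzygy bundles on Fermat curves, with infinitely many primes contributing.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

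Let $K$ be a number field and $X\to\Spec(O_K)$ an arithmetic surface, by which we mean an integral projective flat scheme whose generic fiber is a smooth geometrically connected curve. For a Hermitian vector bundle $(E,h)$ of rank $r$ on $X$, the arithmetic Chern classes of \cite{GS} give a real number
\[
\aD(E,h)=\widehat c_2(E,h)-\frac{r-1}{2r}\,\widehat c_1(E,h)^2 .
\]
Moriwaki \cite{Mo94} proved that $\aD(E,h)\ge0$ if $E_{\overline\QQ}$ is semistable (see also \cite{So}). His theorem has been extended to higher dimension \cite{Mo95}, to adelic metrics \cite{Ga} and to nef line bundles on fibrations \cite{Zh}, and the instability forced by $\aD<0$ is quantified in \cite{Na}. For a semistable bundle on an arithmetic surface the lower bound in these results remains $0$. We replace $0$ by a sum over prime powers and show that the new bound is attained.

Let $\pp$ be a prime of $K$ with residue characteristic $p$. We call $\pp$ \emph{good} if the fiber $X_\pp$ is smooth. The reduction $E_\pp$ is semistable for almost all $\pp$, but its pull-back by the absolute Frobenius $F$ can be unstable for infinitely many $\pp$ \cite{Br}. A \emph{flow} of $E$ at a good prime is a sequence $H_1,H_2,\dots$ of bundles with connection on $X_\pp$, each carrying a Griffiths transverse filtration $H_k=\Fil^0\supseteq\dots\supseteq\Fil^p=0$ by subbundles, such that
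\[
H_1=F^*E_\pp,\qquad H_{k+1}=\IC(\Gr H_k),
\]
and such that the numbers
\[
\delta_{\pp,k}=\sum_{i\ge1}\bigl(\deg\Fil^iH_k-\mu(H_k)\rk\Fil^iH_k\bigr)
\]
are non-negative. Here $\mu=\deg/\rk$, and $\IC$ is the inverse Cartier transform of Ogus and Vologodsky \cite{OV}, recalled in \S3. These are the Higgs--de Rham flows of Lan, Sheng and Zuo \cite{LSZ19}. At each stage one may, for instance, take any destabilizing subbundle for $\Fil^1$ and put $\Fil^2=0$. In rank two, the choice of the Harder--Narasimhan filtration at every stage gives the \emph{canonical flow}.

\begin{main}
Let $(E,h)$ be a Hermitian vector bundle on an arithmetic surface $X$ such that $E_{\overline\QQ}$ is semistable. For any choice of a flow at each good prime,
\[
\aD(E,h)\ \ge\ \sum_{\pp\ \mathrm{good}}\ \sum_{k\ge1}\frac{\delta_{\pp,k}}{p^{2k}}\,\log N\pp .
\]
\end{main}

There is a weaker form which does not mention flows. For a bundle $H$ on a curve let $\ins(H)$ be the maximum of $\deg S-\mu(H)\rk S$ over all subbundles $S$. It vanishes exactly when $H$ is semistable.

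\begin{corA}
Under the same hypothesis,
\[
\aD(E,h)\ \ge\ \sum_{\pp\ \mathrm{good}}\ \sup_{k\ge0}\frac{\ins(F^{k*}E_\pp)}{p^{2k}}\,\log N\pp .
\]
The right side cannot be multiplied by any constant greater than $1$.
\end{corA}

In \S1 we attach to every prime, good or not, a number $\tau_\pp(E)\ge0$. It is the supremum of the amounts, in units of $\log N\pp$, by which $\aD$ can be lowered if one passes to a cover of $X$, changes the bundle over $\pp$, and divides by the degree of the cover. Call a flow \emph{semistable} if all the Higgs bundles $\Gr H_k$ are semistable. Such flows exist at all but finitely many primes (see \S3).

\begin{thmB}
Under the same hypothesis we have the following.
\begin{enumerate}
\item $\aD(E,h)\ge\sum_\pp\tau_\pp(E)\log N\pp$, where $\pp$ runs over all primes.
\item $\tau_\pp(E)=0$ if and only if $E$ is strongly semistable on the normalization of every irreducible component of $X_\pp$.
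\item $\tau_\pp(E)\ge\sum_{k\ge1}\delta_{\pp,k}\,p^{-2k}$ for every flow at a good prime, with equality if the flow is semistable.
\end{enumerate}
\end{thmB}

Our next result shows that the inequality is also sharp globally. Let $X_m\subset\PP^2_\ZZ$ be the curve $x^m+y^m+z^m=0$, and let $\Syz(x^a,y^b,z^c)$ be the kernel of $(x^a,y^b,z^c):\OO(-a)\oplus\OO(-b)\oplus\OO(-c)\to\OO$ on $X_m$. For $w\in\mathbb R^3$ put
\[
\Phi(w)=\tfrac12\max\bigl(0,\,1-d(w)\bigr),
\]
where $d(w)$ is the $\ell^1$-distance from $w$ to the set of integer points with odd coordinate sum. Let $\Lambda$ be the von Mangoldt function.

\begin{thmC}
Let $a,b,c$ be positive integers which satisfy the strict triangle inequalities and $a+b+c<2m$. Put $w=(a,b,c)/m$. Then $E=\Syz(x^a,y^b,z^c)$ has a projectively flat metric $h$ with
\[
\aD(E,h)=m^2\sum_{n\ge2}\frac{\Lambda(n)}{n^2}\,\Phi(nw).
\]
Moreover $\tau_p(E)=m^2\sum_{k\ge1}\Phi(p^kw)p^{-2k}$ for every $p$, and $\delta_{p,k}=m^2\Phi(p^kw)$ for the canonical flow if $p\nmid m$. Thus equality holds in Theorem~B(1). If $m$ is prime and $a+b+c$ is even, equality holds in the Main Theorem.
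\end{thmC}

This yields cases of equality in every rank $r\ge2$ (see \S8). For $m=5$ and $a=b=c=2$ the formula reads
\[
\aD(E,h)=5\sum_{p\equiv\pm2\ (5)}\frac{p^2\log p}{p^4-1}.
\]
Question F of \cite{Mo94} asks whether a semistable bundle of degree zero with $\widehat\ch_2=0$ is trivialized by a finite cover. The example shows that the answer is negative if the vanishing is required only in the limit.

\begin{corD}
The bundle $E=\Syz(x^2,y^2,z^2)(3)$ on $X_5$ is generically semistable of degree zero, and no finite cover trivializes $E_{\overline\QQ}$. Nevertheless, for each $\epsilon>0$ there are a cover $g:Y\to X_5$ and a Hermitian bundle $(V,h)$ on $Y$ with $V_\QQ=g^*E_\QQ$ and $\aD(V,h)<\epsilon\deg g$.
\end{corD}

The proofs have four steps.

\subsection*{Step 1}
We apply Moriwaki's theorem to modifications of $E$ on covers of $X$ (\S1). On a suitable cover, the divisor $p^{-k}X_\pp$ maps to $X_\pp$ through $F^k$ (\S2). A subbundle of $F^{k*}E_\pp$ then defines an elementary modification in the manner of Langton \cite{Lt}. One factor $p^{-k}$ comes from the thickness of the divisor and another from the degree. Covers which reduce to Frobenius were used by Deninger and Werner \cite{DW}.

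\subsection*{Step 2}
The central point (\S4) is that the reduction of the modified bundle is described by the next term of the flow, so that the construction can be repeated indefinitely. To see this we evaluate a connection on a thickening made of $p$-th roots, as in Faltings' theory \cite{Fa}. The flow was first applied to Bogomolov's inequality by Langer \cite{La}, for varieties in characteristic $p$.

\subsection*{Step 3}
Along a semistable flow the modified bundles become almost strongly semistable on the fiber. Consequently no other modification does better (\S5).

\subsection*{Step 4}
On Fermat curves we bound the local terms from below (\S6). The function $\Phi$ is the one which appears in Han's work on Hilbert--Kunz functions \cite{Ha}; see also \cite{Br,Tr}. We then compute $\aD$ (\S7). Its expression by integrals of $\log\Gamma$ is in substance the Liouville action of \cite{ZZ} and the height formula of Andreasson and Berman \cite{AB}; we derive it in our normalization. Kummer's Fourier series turns it into the sum of the local bounds. For conjectures relating arithmetic Chern numbers to logarithmic derivatives of $L$-functions, see \cite{MR}.

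\medskip
We do not compute $\tau_\pp$ in general at the finitely many remaining primes, and we do not classify the cases of equality. Equality can fail for flat metrics. Indeed, if $L$ has degree zero on all vertical curves, then every $\tau_\pp(L\oplus L^{-1})$ vanishes, while $\aD$ is a positive multiple of the N\'eron--Tate height of $L$ \cite[Lemma 9.2]{Mo94}.

\section{Vertical modifications}

A \emph{cover} of $X$ is a projective, surjective, generically finite morphism $g:Y\to X$ with $Y$ regular and integral. Then $Y$ is an arithmetic surface over $O_{K'}$, where $K'$ is its field of constants. The cover is \emph{nodal} if the fibers over $O_{K'}$ are reduced divisors with simple normal crossings. Finitely many alterations of $X$ are always dominated by one nodal cover \cite[Theorem 8.2]{dJ}. We have $\aD(g^*E,g^*h)=\deg g\cdot\aD(E,h)$, and for singular $X$ this may be taken as the definition of $\aD$. A bundle with the same generic fiber as $g^*E$ is given the metric $g^*h$, which we omit from the notation.

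Degrees $\adeg$ on vertical curves, and intersection numbers with vertical divisors, count a closed point $y$ as $\log\#k(y)$. A coherent sheaf $Q$ on $Y$ supported on finitely many fibers has localized Chern characters \cite[\S18.1]{Fu}: a vertical divisor $\ch_1(Q)$ and a number $\ch_2(Q)$. Both are additive in exact sequences. If $Q$ is finite, then $\ch_2(Q)=\log\#Q$. If $Q$ is a vector bundle of rank $n$ on an effective vertical divisor $Z$, then
\[
\ch_1(Q)=nZ,\qquad \ch_2(Q)=\adeg Q-\tfrac n2Z^2 .
\]
Let $V'\subseteq V$ be bundles of rank $r$ with the same generic fiber and the same metric, and put $Q=V/V'$. Their arithmetic Chern characters differ by the localized Chern character of $Q$. Since $\aD=\frac1{2r}\widehat c_1^{\,2}-\widehat\ch_2$, we get
\begin{equation}\label{diff}
\aD(V)-\aD(V')=\tfrac1r\,c_1(V)\cdot\ch_1(Q)-\tfrac1{2r}\ch_1(Q)^2-\ch_2(Q).
\end{equation}
When $Q$ is a bundle of rank $n$ on $Z$, this becomes
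\begin{equation}\label{elem}
\aD(V)-\aD(V')=\tfrac nr\adeg(V|_Z)-\adeg Q+\tfrac{n(r-n)}{2r}Z^2 .
\end{equation}

A \emph{$\pp$-modification} of $E$ consists of a cover $g:Y\to X$ and a locally free subsheaf $V\subseteq g^*E$ which equals $g^*E$ outside the fiber over $\pp$. We define
\[
\gain(V)=\frac{\aD(g^*E)-\aD(V)}{\deg g},\qquad \tau_\pp(E)=\frac{\sup_V\gain(V)}{\log N\pp}.
\]
By \eqref{diff} the gain is independent of $h$. It does not change if $V$ is pulled back to a further cover.

\begin{proposition}\label{global}
If $E_{\overline\QQ}$ is semistable, then
\[
\aD(E,h)-\sum_\pp\tau_\pp(E)\log N\pp=\inf\frac{\aD(V)}{\deg g}\ge0,
\]
where the infimum is over all covers $g$ and all locally free $V\subseteq g^*E$ with the same generic fiber.
\end{proposition}

\begin{proof}
Given modifications $V_\pp$ at finitely many distinct primes, pull them back to a common cover and let $V$ be their intersection. Every $V$ in the statement arises in this way. As the supports are disjoint, \eqref{diff} gives $\aD(V)/\deg g=\aD(E,h)-\sum\gain(V_\pp)$. This proves the equality. Finite pull-back preserves semistability in characteristic zero, so $\aD(V)\ge0$ by \cite[Main Theorem]{Mo94}.
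\end{proof}

In the next two lemmas $Y$ is nodal and its fiber over $\pp$ is $\sum e_iC_i$. We let $A$ be a nef line bundle on $\bigcup C_i$ and put $|A|=\sum e_i\adeg(A|_{C_i})$.

\begin{lemma}\label{quot}
Let $U$ be a bundle of rank $n$ on $Y$ such that $U\otimes A$ is nef on each $C_i$. Then $\ch_2(Q)\ge-nD|A|$ for every quotient $Q$ of $U/\pp^DU$.
\end{lemma}

\begin{proof}
Let $\mathfrak P$ be a prime of $K'$ over $\pp$, with ramification index $e$. The $\mathfrak P$-adic filtration of the part of $Q$ over $\mathfrak P$ has $De$ layers. Each layer is a quotient of the restriction of $U$ to the reduced fiber $Y_{\mathfrak P}$. It suffices to show that a layer $P$ satisfies $\ch_2(P)\ge-n\sum\adeg(A|_{C_i})$, the sum being over the components of $Y_{\mathfrak P}$.

Let $P_i$ be $P|_{C_i}$ modulo torsion and let $n_i$ be its rank. The map $P\to\bigoplus P_i$ has finite kernel, and its cokernel is supported at the nodes. At a node $y\in C_i\cap C_j$ the cokernel is a quotient of both $P_i$ and $P_j$. Its length is therefore at most $\min(n_i,n_j)\le(n_i+n_j)/2$. On the other hand $-C_i^2$ is the sum of $\log\#k(y)$ over the nodes on $C_i$. Hence
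\[
\ch_2(P)\ge\sum_i\bigl(\ch_2(P_i)+\tfrac{n_i}2C_i^2\bigr)=\sum_i\adeg P_i .
\]
Finally $\adeg P_i\ge-n_i\adeg(A|_{C_i})$ by nefness.
\end{proof}

\begin{lemma}\label{compare}
Let $V,W$ be $\pp$-modifications on $Y$ which contain $\pp^Dg^*E$. If $\End(W)\otimes A$ is nef on each $C_i$, then $\gain(V)\le\gain(W)+2rD|A|/\deg g$.
\end{lemma}

\begin{proof}
We have $\pp^{4D}\End W\subseteq\pp^{2D}\End V\subseteq\End W$. Put $Q=\End W/\pp^{2D}\End V$. Endomorphism bundles have canonically trivial determinant, so $\ch_1(Q)$ is a multiple of the fiber. Also $\aD(\End V)=2r\aD(V)$, and $\aD$ is invariant under twisting by a Hermitian line bundle. Thus \eqref{diff} and Lemma~\ref{quot} give
\[
2r\bigl(\aD(W)-\aD(V)\bigr)=-\ch_2(Q)\le4r^2D|A|.\qedhere
\]
\end{proof}

\section{Roots of a vertical curve}

Let $X^+$ be the normalization of $X$ in an algebraic closure of its function field. We regard its structure sheaf $\OO^+$ as a sheaf of algebras on $X$. Let $C\subset X$ be a regular integral curve over $\pp$ which is a Cartier divisor, with local equation $f$, and let $q=p^k$. The equations $f^{1/q}$ define a Cartier divisor $Z_k$ on $X^+$.

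Since $p\in(f)$, the $q$-th power map is a ring homomorphism
\begin{equation}\label{frob}
\OO^+/(f^{1/q})\longrightarrow\OO^+/(f).
\end{equation}
It is surjective because $q$-th roots exist, and injective by normality. Composing $\OO_C\to\OO^+/(f)$ with its inverse, we obtain a morphism $\psi_k:Z_k\to C$ such that $F^k\circ\psi_k$ is the natural projection.

The scheme $X^+$ is the limit of the normalizations of $X$ in finite extensions. Any finite collection of finitely presented data on $X^+$, such as $Z_k$, $\psi_k$, vector bundles and maps between them, descends to one of these. It can then be pulled back to a nodal cover $g:Y\to X$, where we keep the same names. Pull-back preserves cokernels, and it preserves injectivity for generically bijective maps of vector bundles.

On $Y$ we have $qZ_k=g^*C$, and $(\psi_k^*L)^{q}=g^*L|_{Z_k}$ for a line bundle $L$ on $C$. The projection formula gives
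\begin{equation}\label{deg}
\adeg\psi_k^*H=\frac{\deg g}{q^2}\adeg H,\qquad Z_k^2=\frac{\deg g}{q^2}\,C^2
\end{equation}
for every bundle $H$ on $C$.

\begin{proposition}\label{onestep}
If $S$ is a subbundle of rank $s$ of $H=F^{k*}(E|_C)$, then
\[
\tau_\pp(E)\log N\pp\ge\frac1{p^{2k}}\Bigl(\adeg S-\frac sr\adeg H+\frac{s(r-s)}{2r}C^2\Bigr).
\]
\end{proposition}

\begin{proof}
We have $g^*E|_{Z_k}=\psi_k^*H$. The kernel of $g^*E\to\psi_k^*(H/S)$ is locally free. Apply \eqref{elem} and \eqref{deg} to it.
\end{proof}

\section{Review of the inverse Cartier transform}

Let $\pp$ be good and $C=X_\pp$. Fix a uniformizer $\pi$ at $\pp$, taking $\pi=p$ if $\pp$ is unramified. The subring $O'$ of $O_K/\pp^2$ generated by $\pi$ is $\ZZ/p^2$ or $\mathbb F_p[\pi]/(\pi^2)$, and $O_K/\pp^2$ is \'etale over it. Accordingly $p/\pi$ is $1$ or $0$ modulo $\pp$.

Cover $C$ by affine open sets $U_\alpha\subset X$ on which $\pi$ is an equation for $C$ and which have \'etale coordinates $x_\alpha$. On $U_\alpha$ modulo $\pi^2$ there is a unique $O'$-linear lift $\phi_\alpha$ of $F$ with $\phi_\alpha(x_\alpha)=x_\alpha^p$. Put
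\[
\zeta_\alpha=d\phi_\alpha/\pi:F^*\Omega_C\to\Omega_C,\qquad \xi_{\alpha\beta}=(\phi_\alpha-\phi_\beta)/\pi .
\]
The map $\xi_{\alpha\beta}$ is a derivation along $F$, that is, a section of $F^*T_C$.

Let $(M,\theta)$ be a Higgs bundle on $C$ with $\theta^p=0$. Following \cite{LSZ15}, we define $\IC(M)$ on $U_\alpha$ to be $F^*M$ with the connection $\nabla^{\rm can}+\zeta_\alpha(F^*\theta)$. The transition map from the chart $\alpha$ to the chart $\beta$ is $\exp(\xi_{\alpha\beta}(F^*\theta))$. Here and below, exponentials are truncated after degree $p-1$. These maps form a cocycle. They respect the connections because $d(\xi_{\alpha\beta}(f))=(\zeta_\alpha-\zeta_\beta)(F^*df)$.

The same formula compares any two choices of $O'$-linear Frobenius lifts. Hence $\IC$ is independent of this choice and is compatible with automorphisms of $X$ modulo $\pp^2$. For unramified $\pp$ it is the functor of \cite{OV}, up to the sign of $\theta$, which is immaterial for graded Higgs bundles. For ramified $\pp$ we take these formulas as the definition.

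A filtration on $(H,\nabla)$ is Griffiths transverse if $\nabla\Fil^i\subseteq\Fil^{i-1}\otimes\Omega_C$. Then $\nabla$ induces a Higgs field on $M=\Gr H$, and
\[
M_{<l}=\bigoplus_{i<l}\Gr^iH
\]
is a Higgs subbundle with the rank and degree of $H/\Fil^l$. So $\IC(M)$ has a filtration with quotients $F^*\Gr^iH$. In particular $\deg H_k=p^k\deg E_\pp$ along a flow. We also see that the condition $\delta_{\pp,k}\ge0$ is automatic when $\Gr H_k$ is Higgs semistable.

By \cite[Appendix A]{LSZ19}, if $\pp$ is unramified, $p$ is odd, $p\ge r$ and $E_\pp$ is semistable, then there is a semistable flow, defined over the residue field. When $E_{\overline\QQ}$ is semistable, these conditions hold for all but finitely many $\pp$.

\section{The modifications attached to a flow}

We keep the notation of \S2 and \S3. Choose elements $\varpi_k$ with $\varpi_0=\pi$ and $\varpi_k^p=\varpi_{k-1}$, so that $\varpi_k$ is an equation for $Z_k$ near the fiber. Put
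\[
\varpi=\varpi_1,\qquad \cR=\OO^+/\pp\OO^+,\qquad I=\varpi\cR .
\]
Then $I^p=0$, and \eqref{frob} is an isomorphism $\cR/I\to\cR$. Choose roots $x_\alpha^{1/p}$. By \'etaleness there is a unique ring homomorphism $j_\alpha:\OO_C\to\cR$ over $U_\alpha$ which lifts $\psi_1^*:\OO_C\to\cR/I$ and sends $x_\alpha$ to $x_\alpha^{1/p}$. It satisfies $j_\alpha(f)^p=f$.

\begin{lemma}\label{ghost}
Let $f$ be a local section of $\OO_{U_\alpha}/(\pi^2)$ and let $\tilde f\in\OO^+$ lift $j_\alpha(f)$. Then
\[
f\equiv\tilde f^{\,p}+\pi\,j_\alpha(f')\pmod{\pi^2\OO^+},\qquad\text{where } f'=\frac{\phi_\alpha(f)-f^p}\pi\in\OO_C .
\]
\end{lemma}

\begin{proof}
Modulo $\pi^2$ the right side does not depend on the lift. Write $(f_1+f_2)^p=f_1^p+f_2^p+pR(f_1,f_2)$ with an integral polynomial $R$. Then
\[
(f_1+f_2)'=f_1'+f_2'-\tfrac p\pi R(f_1,f_2),\qquad (f_1f_2)'=f_1^pf_2'+f_2^pf_1' .
\]
As $j_\alpha$ fixes the class of $p/\pi$, these identities show that the right side is a ring homomorphism in $f$. It agrees with the left side modulo $\pi$, and the two sides agree on $\pi$ and on $x_\alpha$. They are equal because $\OO_{U_\alpha}/(\pi^2)$ is \'etale over $O'[x_\alpha]$.
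\end{proof}

On $U_\alpha\cap U_\beta$ we write $x=x_\beta$, and we choose $c\in\OO^+$ with $j_\alpha(x)-j_\beta(x)=\varpi c$ in $\cR$. Let $\nabla_x$ and $\theta_x$ denote contractions with $\partial/\partial x$. For a bundle with connection $(H,\nabla)$ on $C$, let $\DD(H)$ be the locally free $\cR$-module obtained by gluing the modules $j_\alpha^*H$ with the Taylor isomorphisms
\begin{equation}\label{taylor}
j_\alpha^*e\longmapsto\sum_{n<p}\frac{(\varpi c)^n}{n!}\,j_\beta^*(\nabla_x^ne).
\end{equation}
These are independent of the coordinate and form a cocycle, because an ideal with $I^p=0$ has nilpotent divided powers \cite[\S3, \S4]{BO}. Note that $\DD(H)/I\DD(H)=\psi_1^*H$.

\begin{lemma}\label{cartier}
Let $(M,\theta)$ be a Higgs bundle with $\theta^p=0$. Then $\DD(\IC M)$ is obtained by gluing the modules $M\otimes\cR$ on the $U_\alpha$ with the maps $\exp(-c^p\theta_x)$.
\end{lemma}

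\begin{proof}
On $U_\alpha$ we have $j_\alpha^*F^*M=M\otimes\cR$. The transition map is the product of two factors. The first comes from the gluing of $\IC M$ and equals $\exp(j_\alpha(\xi_{\alpha\beta}(x))\theta_x)$.

The second is \eqref{taylor} in the chart $\beta$. In a basis pulled back by $F$, we have $\nabla_x=\partial_x+\frac p\pi x^{p-1}\Theta$, where the matrix $\Theta=F^*\theta_x$ satisfies $\partial_x\Theta=0$. Put $P(x,u)=\frac1\pi\sum_{n=1}^{p-1}\binom pnx^{p-n}u^n$. The identity
\[
\sum_{n<p}\frac{u^n}{n!}\Bigl(\partial_x+\frac p\pi x^{p-1}\Theta\Bigr)^n(1)\equiv\exp\bigl(P(x,u)\Theta\bigr)\pmod{u^p}
\]
holds in $K[x,\Theta,u]$, by Taylor's formula for $e^{x^p\Theta/\pi}$, and its coefficients are $\pp$-integral. So the second factor is $\exp(P(x^{1/p},\varpi c)\theta_x)$.

Now apply Lemma~\ref{ghost} with $f=x$ and $\tilde f=x^{1/p}+\varpi c$. We have
\[
\tilde f^{\,p}=x+\pi P(x^{1/p},\varpi c)+\pi c^p,
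\]
and $f'=\xi_{\alpha\beta}(x)$ because $\phi_\beta(x)=x^p$. Dividing by $\pi$ we find
\[
j_\alpha(\xi_{\alpha\beta}(x))+P(x^{1/p},\varpi c)=-c^p\quad\text{in }\cR.\qedhere
\]
\end{proof}

Suppose now that $H=\Fil^0\supseteq\dots\supseteq\Fil^p=0$ is Griffiths transverse, and put $M=\Gr H$. By transversality the submodules
\[
N_l=\sum_{i=0}^lI^{l-i}j_\alpha^*\Fil^i\qquad(0\le l\le p)
\]
are preserved by \eqref{taylor}. They give a filtration $\DD(H)=N_0\supseteq\dots\supseteq N_p$, and $N_p=IN_{p-1}$.

\begin{lemma}\label{graded}
For $1\le l\le p$, the $\cR/I$-module $N_{l-1}/N_l$ is locally free with determinant $\psi_1^*\det M_{<l}$. Under the ring isomorphism $\cR/I\to\cR$ it corresponds to $\DD(\IC M_{<l})$.
\end{lemma}

\begin{proof}
For $n<p$, the module $I^n/I^{n+1}$ is free of rank one over $\cR/I$. Hence over $U_\alpha$ there is an isomorphism $\psi_1^*M_{<l}\to N_{l-1}/N_l$ which sends the class of $e\in\Fil^i$ in $\Gr^iH$ to $(-\varpi)^{l-1-i}j_\alpha^*e$. The map \eqref{taylor} sends this element to
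\[
\sum_{n<p}\frac{(-c)^n}{n!}\,(-\varpi)^{l-1-(i-n)}j_\beta^*(\nabla_x^ne).
\]
The terms with $n>i$ lie in $N_l$. Thus the transition map is $\exp(-c\,\psi_1^*\theta_x)$, which is unipotent. The $p$-th power map turns $\psi_1^*M_{<l}$ into $M_{<l}\otimes\cR$ and this transition map into $\exp(-c^p\theta_x)$. We conclude by Lemma~\ref{cartier}.
\end{proof}

\begin{theorem}\label{realize}
Let $(H_k)$ be a flow of $E$ at $\pp$. For every $n\ge0$ there is a $\pp$-modification $V_n\subseteq g^*E$ with the following properties.
\begin{enumerate}
\item[(a)] $V_n\supseteq\pp g^*E$, and $\ch_1(g^*E/V_n)$ is a rational multiple of $g^*X_\pp$.
\item[(b)] $V_n|_{Z_{n+1}}\simeq\psi_{n+1}^*H_{n+1}$.
\item[(c)] $\gain(V_n)=\sum_{k=1}^n\delta_{\pp,k}\,p^{-2k}\log N\pp$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct bundles $V_k$ on $X^+$ together with isomorphisms
\begin{equation}\label{ind}
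V_k/\varpi_kV_k\simeq\DD(H_{k+1})
\end{equation}
compatible with the $p^k$-th power map $\OO^+/(\varpi_k)\simeq\cR$. For $V_0=E\otimes\OO^+$, this is Lemma~\ref{cartier} with $\theta=0$.

Given $V_{k-1}$, let $W_l\subseteq V_{k-1}$ be the inverse image of $N_l\subseteq\DD(H_k)$, for $0\le l\le p$. Near a point of the fiber, take a basis of $j_\alpha^*H_k$ adapted to the filtration and lift it to a basis of $V_{k-1}$. Since $\varpi_{k-1}=\varpi_k^p$, the module $W_l$ is free on the elements $\varpi_k^{\max(l-i,0)}e$, where $e$ runs over the basis and $i$ is its filtration degree. Put $V_k=W_{p-1}$. Then $\varpi_kV_k=W_p$, so $V_k/\varpi_kV_k=N_{p-1}/N_p$. Lemma~\ref{graded} with $l=p$ now gives \eqref{ind}.

We have $V_k\supseteq\varpi_k^{p-1}V_{k-1}$, and hence $V_n\supseteq\pi V_0$. Reducing \eqref{ind} modulo $I$ gives (b). Now descend all the data with $k\le n$ to a cover $Y$.

At stage $k$, Lemma~\ref{graded} shows that $W_{l-1}/W_l$ is a bundle on $Z_k$ with the rank and degree of $\psi_k^*(H_k/\Fil^l)$. As $Z_k=p^{-k}g^*X_\pp$, this completes (a). It also shows that $\det W_{l-1}$ differs from $\det g^*E$ by a multiple of the fiber. Therefore
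\[
\adeg(W_{l-1}|_{Z_k})=\adeg\psi_k^*F^{k*}E_\pp=\adeg\psi_k^*H_k .
\]
Since $Z_k^2=0$, formulas \eqref{elem} and \eqref{deg} give
\[
\aD(W_{l-1})-\aD(W_l)=\frac{\deg g}{p^{2k}}\bigl(\deg\Fil^lH_k-\mu(H_k)\rk\Fil^lH_k\bigr)\log N\pp .
\]
Summing over $1\le l\le p-1$ and $1\le k\le n$ gives (c).
\end{proof}

\section{Proof of the main theorem}

Theorem~B(1) is contained in Proposition~\ref{global}. The inequality in Theorem~B(3) follows from Theorem~\ref{realize}(c). Together they prove the Main Theorem. The inequality of Corollary~A follows from Theorem~B(1) and Proposition~\ref{onestep} with $C=X_\pp$, for which $C^2=0$. Its sharpness is shown in \S8. Two assertions of Theorem~B remain.

\subsection*{Equality in Theorem B(3)}
Let the flow be semistable. Two consecutive Harder--Narasimhan slopes of the bundle underlying a semistable Higgs bundle differ by at most $\deg\Omega_C$, since otherwise the Higgs field would preserve a destabilizing subbundle. So $\mu_{\max}-\mu_{\min}$ is bounded independently of $k$ for $\Gr H_k$, and hence for $H_k$.

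A bundle with $\mu_{\min}>\deg\Omega_C+1$ is globally generated. We apply this to twists of $H_k$ and $H_k^\vee$ by powers of a fixed ample line bundle. It gives one ample line bundle $L$ on $C$ such that $\End(H_k)\otimes L$ is globally generated for all $k$.

Let $V$ be any $\pp$-modification, containing $\pp^Dg^*E$ with $D\ge1$. Pull $V$ and $V_n$ back to a common nodal cover. By Theorem~\ref{realize}(a) and (b), Lemma~\ref{compare} applies with $W=V_n$ and $A=\psi_{n+1}^*L$. Here $|A|=p^{-n-1}\deg g\cdot\adeg L$, so
\[
\gain(V)\le\gain(V_n)+2rD\,p^{-n-1}\adeg L .
\]
Letting $n\to\infty$ and using (c), we get $\tau_\pp(E)\le\sum_k\delta_{\pp,k}p^{-2k}$.

\subsection*{Theorem B(2)}
Suppose that $E$ is strongly semistable on every normalized component. Then so is $\End E$ \cite{RR}. Having degree zero, $\End E$ is nef on the fiber over $\pp$ of any cover. Lemma~\ref{compare} with $W=g^*E$ and $A=\OO$ gives $\tau_\pp(E)=0$.

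Conversely, suppose that strong semistability fails on some component. We may replace $X$ by a desingularization on which this component is a regular curve $C$, since this does not change $\tau_\pp$. Take a destabilizing subbundle of some $F^{k*}(E|_C)$ and pull it back further by Frobenius. The term $\adeg S-\frac sr\adeg H$ in Proposition~\ref{onestep} tends to infinity, while the term with $C^2$ is fixed. Hence $\tau_\pp(E)>0$. \qed

\section{Fermat curves: the finite places}

In this section $a,b,c,m$ are arbitrary positive integers, $E=\Syz(x^a,y^b,z^c)$ on $X_m$, and $w=(a,b,c)/m$.

\begin{lemma}\label{han}
If $p\nmid m$, the canonical flow satisfies $\delta_{p,k}\ge m^2\Phi(p^kw)$.
\end{lemma}

\begin{proof}
We extend scalars to the length two Witt vectors of $\mathbb F_p(\mu_m)$, which does not change $\delta_{p,k}$. The group $G=\mu_m^3$ now acts on $X_m$ modulo $p^2$. For $n\in\ZZ^3$, let $\OO(n)$ be the bundle $\OO(n_1+n_2+n_3)$ on the special fiber, linearized so that $x^{n_1}y^{n_2}z^{n_3}$ is invariant. Its invariant direct image on the quotient $\PP^1$ has degree $\sum\lfloor n_i/m\rfloor$. So its invariant Euler characteristic is $\chi^G(\OO(n))=1+\sum\lfloor n_i/m\rfloor$.

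The canonical flow is $G$-equivariant. By \S3 we have $[H_k]=[F^{k*}E_p]$ in the equivariant Grothendieck group. Put $(A_1,A_2,A_3)=p^k(a,b,c)$. Since $F^{k*}E_p=\Syz(x^{A_1},y^{A_2},z^{A_3})$, we obtain
\[
\chi^G(H_k(n))=2+\sum_i\Bigl(\Bigl\lfloor\frac{n_i-A_i}m\Bigr\rfloor+\Bigl\lfloor\frac{n_i}m\Bigr\rfloor\Bigr).
\]

We may assume $\Phi(p^kw)>0$. Let $u\in\ZZ^3$ be a point with odd sum $\nu$ which is nearest to $p^kw$; then $\sum|A_i-mu_i|<m$. Take $n_i=\max(A_i,mu_i)$, and then subtract $m(\nu+1)/2$ from $n_1$. The formula gives $\chi^G(H_k(n))=2+\nu-(\nu+1)=1$. So there is a nonzero map $\OO(-n)\to H_k$, and
\[
\delta_{p,k}=\ins(H_k)\ge m\sum_i\Bigl(\frac{A_i}2-n_i\Bigr)=\frac m2\Bigl(m-\sum_i|A_i-mu_i|\Bigr)=m^2\Phi(p^kw).\qedhere
\]
\end{proof}

We reach the primes dividing $m$ by approximating $w$.

\begin{lemma}\label{approx}
Let $E_1\subseteq E_2$ be bundles of rank $r$ on an arithmetic surface $X$ over $\ZZ$ which agree at the generic points of $X_p$. Let $V_1$ be a $p$-modification of $E_1$ with property {\rm(a)} of Theorem~\ref{realize}. Then
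\[
\tau_p(E_2)\ge\gain(V_1)/\log p-\epsilon,\qquad\text{where }\epsilon=\deg(E_2)_\QQ-\deg(E_1)_\QQ .
\]
\end{lemma}

\begin{proof}
We work on a nodal cover and omit $g^*$. Put $V_2=V_1+pE_2$ and $J=V_1\cap pE_2$. The sheaf $J$ is the kernel of $V_1\oplus pE_2\to E_2$, so it is locally free. It contains $pE_1$, and $T=J/pE_1$ is supported over the finitely many points of $X_p$ at which $E_1\ne E_2$. In particular $c_1(E_2)\cdot\ch_1(T)=0$.

The bundle $E_1$ is trivial near these points. Hence $T^*=(pE_1)^\vee/J^\vee$ is a quotient of a trivial bundle, and Lemma~\ref{quot} gives $\ch_2(T)=-\ch_2(T^*)\le0$. From $V_2/pE_2=V_1/J$ we get
\[
[E_2/V_2]=[E_2/pE_2]-[E_1/pE_1]+[E_1/V_1]+[T].
\]
Thus $\ch_1(E_2/V_2)=\ch_1(E_1/V_1)+\ch_1(T)$, and
\[
\ch_2(E_2/V_2^{\vee\vee})\le\ch_2(E_2/V_2)\le\ch_2(E_1/V_1)+\epsilon\deg g\log p .
\]
The divisor $\ch_1(E_1/V_1)$ is a non-negative multiple of the fiber, $\epsilon\ge0$, and vertical divisors have non-positive square. So \eqref{diff} gives $\gain(V_2^{\vee\vee})\ge\gain(V_1)-\epsilon\log p$.
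\end{proof}

\begin{proposition}\label{lower}
For every prime $p$ we have $\tau_p(E)\ge m^2\sum_{k\ge1}\Phi(p^kw)p^{-2k}$.
\end{proposition}

\begin{proof}
Let $N$ be prime to $p$. Round $Nw$ up to an integer point $(a',b',c')$ and put $w'=(a',b',c')/N$. The power maps $X_{mN}\to X_N$ and $X_{mN}\to X_m$ have degrees $m^2$ and $N^2$. Under them $\Syz(x^{a'},y^{b'},z^{c'})$ and $E$ pull back to
\[
E_1=\Syz(x^{a'm},y^{b'm},z^{c'm}),\qquad E_2=\Syz(x^{aN},y^{bN},z^{cN}).
\]
The diagonal map $(x^{a'm-aN},y^{b'm-bN},z^{c'm-cN})$ embeds $E_1$ in $E_2$. It is bijective where $xyz\neq0$, and $\epsilon\le3m^2N$.

Apply Theorem~\ref{realize} and Lemma~\ref{han} on $X_N$, and pull the resulting modification back to a cover of $X_{mN}$. Every modification of $E_2$ is a modification of $E$, so Lemma~\ref{approx} gives, for each $n$,
\[
N^2\tau_p(E)\ge\tau_p(E_2)\ge m^2N^2\sum_{k=1}^n\Phi(p^kw')p^{-2k}-3m^2N .
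\]
Divide by $N^2$, let $N\to\infty$ using the continuity of $\Phi$, and then let $n\to\infty$.
\end{proof}

\section{Fermat curves: the infinite place}

For $w\in\mathbb R^3$ and $\{i,j,k\}=\{1,2,3\}$ put
\[
s=1-\tfrac12(w_1+w_2+w_3),\qquad\sigma_i=\tfrac12(w_j+w_k-w_i).
\]
Then $s+\sum\sigma_i=1$ and $w_i=\sigma_j+\sigma_k$. Let $\mathcal T$ be the open tetrahedron on which $s$ and the $\sigma_i$ are positive. The hypothesis of Theorem~C says that $w\in\mathcal T$. We write $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.

\subsection*{A spherical metric with three cone points}
Let $w\in\mathcal T$. The hypergeometric equation with parameters $(A,B,C)=(-s,\sigma_3,w_1)$ has exponent differences $1-w_1$, $1-w_2$, $1-w_3$ at $t=0,1,\infty$. Its standard solutions at $0$ are
\[
y_1={}_2F_1(A,B;C;t),\qquad y_2=t^{1-C}{}_2F_1(A-C+1,B-C+1;2-C;t).
\]
A Hermitian form in the solutions is single-valued exactly when it is diagonal in the standard basis at each singular point. It is enough to check this at $0$ and $1$. By Gauss's connection formulas \cite[\S2.9]{Er}, the mixed term of $|y_1|^2+\kappa|y_2|^2$ at $t=1$ is a nonzero multiple of
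\[
\frac{\Gamma(C)^2}{\Gamma(A)\Gamma(B)\Gamma(C-A)\Gamma(C-B)}+\frac{\kappa\,\Gamma(2-C)^2}{\Gamma(1-A)\Gamma(1-B)\Gamma(1+A-C)\Gamma(1+B-C)} .
\]
So up to a scalar there is exactly one single-valued form. It has $\kappa=c_1/(1-w_1)^2$, where
\begin{equation}\label{ci}
c_i=s^2\,\frac{\gamma(w_i)^2\gamma(s)\gamma(\sigma_i)}{\gamma(\sigma_j)\gamma(\sigma_k)}>0 .
\end{equation}
Put $f=\sqrt\kappa\,y_2/y_1$ and
\[
\rho=\frac{|f'|^2}{(1+|f|^2)^2},\qquad\omega=\frac{\sqrt{-1}}{2\pi}\,\rho\,dt\wedge d\bar t .
\]
Then $\rho$ is single-valued and positive on $\CC\setminus\{0,1\}$, and $dd^c\log\rho=-2\omega$ there.

Permuting $0,1,\infty$ permutes the exponent differences. By the uniqueness above, the density of $\omega$ in the coordinate $t_1=t$, $t_2=1-t$ or $t_3=1/t$ therefore has the form
\begin{equation}\label{local}
c_i|t_i|^{-2w_i}\bigl(|f_i|^2+|t_i|^{2-2w_i}|g_i|^2\bigr)^{-2}
\end{equation}
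near $t_i=0$. Here $f_i$ and $g_i$ are holomorphic in $t_i$ and smooth in $w$, and $f_i(0)=1$.

The function $v=\log(\rho|t|^{2w_1}|1-t|^{2w_2})$ is continuous on $\CC$. It satisfies $v(0)=\log c_1$, $v(1)=\log c_2$, and $v=-2s\log|t|^2+\log c_3+o(1)$ at infinity. Since $dd^cv=-2\omega$, it follows that
\begin{equation}\label{pot}
\int\omega=s,\qquad v=\log c_3+U,\qquad U(t)=-2\int\log|t-t'|^2\,\omega(t').
\end{equation}
We define
\[
J(w)=s\log c_3+\int v\,\omega,\qquad D(w)=\tfrac14J(w)-s\log s+\tfrac12s .
\]

\begin{lemma}\label{height}
In the situation of Theorem~C, the bundle $E$ has a projectively flat metric $h$ with $\aD(E,h)=m^2D(w)$.
\end{lemma}

\begin{proof}
The section $e=(x^{m-a},y^{m-b},z^{m-c})$ of $E(m)$ vanishes nowhere on $X_m$. It gives an exact sequence over $\ZZ$,
\[
0\to S\to E\to Q\to0,\qquad S=\OO(-m),\quad Q=\OO(m-a-b-c).
\]
Put $T=Q\otimes S^{-1}=\OO(d)$, where $d=2ms$. Let $t=-x^m/z^m$. This is the quotient map by $G=\mu_m^3$, of degree $m^2$, and we pull $\rho,v,\omega$ back by it. Linearize $T$ so that its rational section $\eta=z^{2m}/(x^ay^bz^c)$ is invariant.

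Give $T$ the metric with $\|\eta\|^2=\rho/s^2$, or equivalently $\|z^d\|^2=e^v/s^2$. By \eqref{local} it is smooth on $X_m(\CC)$. We have $c_1(T)=2\omega$, and $\|x^d\|^2=c_3/s^2$ at the $m$ points where $z=0$. The divisors of $x^d$ and $z^d$ are disjoint over $\ZZ$. Therefore
\begin{equation}\label{self}
\widehat c_1(T)^2=-\frac{dm}2\log\frac{c_3}{s^2}-\int_{X_m(\CC)}(v-2\log s)\,\omega=-m^2(J-4s\log s).
\end{equation}

Next we identify the extension class. The sequence is split by $(0,z^c,-y^b)/x^{m-a}$ where $x\ne0$, and by $(-z^c,0,x^a)/y^{m-b}$ where $y\ne0$. The difference of these splittings is $\varepsilon e$, with
\[
\varepsilon=\frac{x^ay^bz^c}{x^my^m}=\frac{\eta^{-1}}{t(1-t)} .
\]
The section $\vartheta=\eta\,dt$ of $T\otimes\Omega^1$ is holomorphic. It vanishes only where $xyz=0$, and there to order less than $m$. So it spans $H^0(T\otimes\Omega^1)^G$, and by Serre duality an invariant class in $H^1(T^{-1})$ is determined by its pairing with $\vartheta$.

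For the cocycle $\varepsilon$ this pairing is, up to sign, the sum of the residues of $dt/(t(1-t))$ at the points $x=0$, which is $m^2$. The adjoint $\beta=s^{-1}\rho\,\eta^{-1}d\bar t$ of $s\vartheta$ is smooth and invariant. By \eqref{pot} we also have $\frac1{2\pi\sqrt{-1}}\int\beta\wedge\vartheta=m^2$. Hence $\pm\beta$ is a Dolbeault representative of the extension class.

Choose a metric on $S$, and give $Q=S\otimes T$ the product metric. Let $h$ be the orthogonal sum of these metrics, for the smooth splitting whose $\bar\partial$ is $\pm\beta$. The second fundamental form is then $\pm s\vartheta$. Since it is holomorphic, the curvature of $h$ is diagonal. Since $\frac{\sqrt{-1}}{2\pi}\|s\eta\|^2dt\wedge d\bar t=\omega$, the normalized diagonal entries are $c_1(S)+\omega$ and $c_1(Q)-\omega$. They are equal, so $h$ is projectively flat.

Finally, the Bott--Chern formula \cite[Lemma 7.1 and \S1.6]{Mo94} gives
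\[
\widehat c_2(E,h)=\widehat c_1(S)\,\widehat c_1(Q)+\tfrac12\int_{X_m(\CC)}\omega .
\]
Thus $\aD(E,h)=-\frac14\widehat c_1(T)^2+\frac12m^2s$, which equals $m^2D(w)$ by \eqref{self}.
\end{proof}

\begin{lemma}\label{series}
For $w\in\mathcal T$ we have $D(w)=\sum_{n\ge2}\Lambda(n)\Phi(nw)/n^2$.
\end{lemma}

\begin{proof}
We first differentiate $D$ along a path in $\mathcal T$. By \eqref{local}, the derivatives of $v$ and $\log\rho$ in $w$ have at most logarithmic singularities, locally uniformly in $w$. So we may differentiate under the integral sign. We have $J=2s\log c_3+\int U\omega$, and the kernel defining $U$ is symmetric. Hence
\[
\dot J=2\dot s\log c_3+2\int\dot v\,\omega .
\]
Differentiating $\int\omega=s$ gives $\dot s=\int\dot v\,\omega+\frac12\dot w_1U(0)+\frac12\dot w_2U(1)$. As $U(0)=\log(c_1/c_3)$ and $U(1)=\log(c_2/c_3)$, we find $\dot J=2\dot s-\sum\dot w_i\log c_i$. Therefore
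\begin{equation}\label{dD}
\partial D/\partial w_i=-\tfrac14\log(c_i/s^2).
\end{equation}

For an even function $\varphi$ of period $1$, define a function on $\mathbb R^3$ by
\[
\varphi^\sharp(w)=\tfrac12\Bigl(\varphi(s)+\sum_i\varphi(\sigma_i)-\sum_i\varphi(w_i)\Bigr).
\]
This operation takes $\varphi(nx)$ to $\varphi^\sharp(nw)$. Let $L$ and $P$ be the even periodic functions given on $[0,1]$ by $L(x)=\int_0^x\log\gamma$ and $P(x)=x(1-x)$. By \eqref{ci} and \eqref{dD}, the function $D-L^\sharp$ is constant on $\mathcal T$.

Kummer's series \cite[\S1.9.1]{Er} gives, for $0<x<1$ and a certain constant $\lambda$,
\[
\log\gamma(x)=\lambda(1-2x)+\frac2\pi\sum_{n\ge1}\frac{\log n}n\sin2\pi nx .
\]
Integrate term by term, and use $P(x)=\pi^{-2}\sum_{n\ge1}(1-\cos2\pi nx)/n^2$ together with $\log n=\sum_{l\mid n}\Lambda(l)$. The result is
\begin{equation}\label{LP}
L(x)=\lambda P(x)+\sum_{n\ge2}\frac{\Lambda(n)}{n^2}P(nx).
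\end{equation}

We claim that $P^\sharp=\Phi$. Both functions are invariant under changes of sign of the coordinates and under translation by $2\ZZ^3$, so we may assume $w\in[0,1]^3$. On $[-1,1]$ we have $P(x)=x-x^2+2\max(0,-x)$. The polynomial parts cancel in $P^\sharp$, since
\[
\sum_iw_i(1-w_i)=\sum_i(\sigma_j+\sigma_k)(\sigma_i+s)=1-s^2-\sum_i\sigma_i^2 .
\]
So $P^\sharp=\max(0,-s)+\sum\max(0,-\sigma_i)$. At most one term is nonzero, because any two of $s,\sigma_1,\sigma_2,\sigma_3$ have non-negative sum. The distances from $w$ to the four odd vertices of the cube are $1+2s$ and $1+2\sigma_i$, and all other odd points are at distance at least $1$. This proves the claim.

In particular $P^\sharp=0$ on $\mathcal T$. By \eqref{LP}, the series in the lemma equals $L^\sharp(w)$ there.

It remains to check the lemma at one point. Take $w=(\frac12,\frac12,\frac12)$. Only $n=2$ contributes to the series, which equals $\frac18\log2$. We have $s=\frac14$ and $c_3=\frac1{16}$. The form $\omega$ is the quotient of the Fubini--Study form $\omega_{FS}$ of mass one by the group $f\mapsto\pm f^{\pm1}$, with $t=4f^2/(1+f^2)^2$. This gives
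\[
e^v=\frac{|1+f^2|^2}{16(1+|f|^2)^2}.
\]
Since $\int\log|f\pm\sqrt{-1}|^2\omega_{FS}=\log2$ and $\int\log(1+|f|^2)\omega_{FS}=1$, we get $\int v\,\omega=-\frac12-\frac12\log2$. Hence $J=-\frac12-\frac32\log2$ and $D=\frac18\log2$.
\end{proof}

\section{The cases of equality}

\subsection*{Proof of Theorem C}
The metric of Lemma~\ref{height} is projectively flat, so $E_{\overline\QQ}$ is semistable. By Theorem~B(1), Proposition~\ref{lower} and Lemmas~\ref{height} and~\ref{series},
\[
\aD(E,h)\ge\sum_p\tau_p(E)\log p\ge m^2\sum_p\sum_{k\ge1}\frac{\Phi(p^kw)}{p^{2k}}\log p=\aD(E,h).
\]
So Proposition~\ref{lower} is an equality for every $p$. For $p\nmid m$, Theorem~B(3) then forces equality in Lemma~\ref{han} for every $k$. If $m$ is prime and $a+b+c$ is even, then $m^kw$ is an integer point with even sum for all $k\ge1$. Hence $\tau_m(E)=0$, and only good primes contribute. \qed

\medskip
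In the last case $\det E$ has the square root $L=\OO(-(a+b+c)/2)$, which inherits a metric from $h$. Replacing $E$ by $E\oplus L^{\oplus(r-2)}$ does not change $\aD$. If we keep the same subbundles $\Fil^1$, it does not change the numbers $\delta_{p,k}$ either. So equality occurs in the Main Theorem in every rank $r\ge2$.

\subsection*{Sharpness of Corollary A}
Take $a=b=c=1$, so that $E$ is the restriction of $\Omega^1_{\PP^2}$, and let $m\to\infty$ through primes. We have $\Phi(nw)=0$ for $n\le2m/3$, and $\Phi(nw)\ge\frac14$ for $5m/6\le n\le m$. By the prime number theorem, $\aD(E,h)\ge(\frac1{24}+o(1))m$. The term $n=m$ and the higher prime powers contribute only $O(\sqrt m\log m)$ to the formula of Theorem~C. The remaining terms are $\ins(F^*E_p)p^{-2}\log p$ with $p\ne m$. So the ratio of the two sides of Corollary~A tends to $1$. \qed

\subsection*{Proof of Corollary D}
For $w=(\frac25,\frac25,\frac25)$ we have $\Phi(nw)=\frac15$ if $n\equiv\pm2\pmod5$, and $\Phi(nw)=0$ otherwise. This gives the formula in the introduction, and shows that $\tau_p(E)>0$ for infinitely many $p$. If a finite cover trivialized $E_{\overline\QQ}$, then $E_p$ would be strongly semistable for almost all $p$, contrary to Theorem~B(2). By Theorem~C the infimum in Proposition~\ref{global} is zero, which is the last assertion. \qed

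\end{document}
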